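# Dividing by the primitive: a short proof of Currier's projection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Currier proved that a closed exact Lagrangian in a locally conformally symplectic cotangent bundle projects to the base by a simple homotopy equivalence, provided its primitive satisfies an inequality along Liouville chords. His reduction to the Abouzaid–Kragh theorem uses an extension theorem and Moser's trick. We replace that reduction by one formula, which also weakens the hypothesis from "slope less than 1" to "slope different from 1".

## 1. Statement and previous work

Throughout, $M$ and $L$ are closed connected smooth $n$-manifolds, $\beta$ is a closed 1-form on $M$, and $\lambda$ is the canonical 1-form on $T^*M$.

We write a smooth map $i:L\to T^*M$ as $i=(q,p)$, where $q:L\to M$ is its projection and $p(x)\in T^*_{q(x)}M$. By the definition of $\lambda$,
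$$
(i^*\lambda)(v)=p(x)\big(dq(v)\big)\qquad(v\in T_xL).\tag{1}
$$
The map $i$ is **$\beta$-exact with primitive** $f\in C^\infty(L)$ if
$$
i^*\lambda=df-f\,q^*\beta .\tag{2}
$$
For $\beta=0$ we say **exact**. An exact embedding is thus an exact Lagrangian embedding in the usual symplectic sense.

A **Liouville chord** is a triple $(x,y,t)$ with $x,y\in L$, $t>0$, $t\ne1$, such that $q(y)=q(x)$ and $p(y)=t\,p(x)$. When $f>0$, its **slope** is
$$
\frac{\ln f(y)-\ln f(x)}{\ln t}.
$$

### Known results

**Theorem AK** (Abouzaid–Kragh [1, Theorem 1]). *The projection $L\to M$ of an exact embedding $L\to T^*M$ is a simple homotopy equivalence.*

**Theorem C** (Currier [4, Theorem 1.3]). *Let $i=(q,p)$ be a $\beta$-exact embedding with primitive $f>0$. If every Liouville chord has slope less than $1$, then $q$ is a simple homotopy equivalence.*

In [4], positivity of $f$ is implicit in the logarithms and is assumed in the proof. The remark following the statement there arranges it by passing to the translate $(q,p-c\beta)$, which has primitive $f+c$ and the same projection. The slope condition then refers to that translate. Proposition 2 below shows that positivity cannot be omitted.

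The only previous proof of Theorem C that I know is Currier's [4, §§5–7]. It has four steps.

1. Extend $f$ to a neighbourhood of $i(L)$, controlling its derivative along the Liouville field $Z=p\,\partial_p$.
2. Under genericity assumptions, extend it further to a positive function $g$ on $T^*M$ with $Z\ln g<1$, so that $d(\lambda/g)$ is symplectic. This is the bulk of the proof.
3. Identify $\lambda/g$ with $\lambda$ by Moser's trick.
4. Translate by $\beta$ and apply Theorem AK.

Bertelson, Chakravarthy and Sandon [2] obtain the same conclusion by a short argument under a different hypothesis, the absence of *essential Lee chords*. Their hypothesis says that the exact immersion $(q,p+f\beta)$, given by the untwisting map (see also [3]), is injective. The hypothesis of Theorem C does not imply this, as §3(b) shows.

### What is new

**Theorem 1.** *Let $i=(q,p)$ be a $\beta$-exact embedding with primitive $f>0$. Suppose that no Liouville chord has slope exactly $1$. Then*
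$$
j:L\to T^*M,\qquad j(x)=\Big(q(x),\ \frac{p(x)}{f(x)}+\beta_{q(x)}\Big)
$$
*is an exact embedding. Consequently $q$ is a simple homotopy equivalence.*

Theorem 1 contains Theorem C. The idea of dividing by $f$ and translating by $\beta$ is Currier's [4, §5]. He divides the ambient form $\lambda$, which forces him to extend $f$ to all of $T^*M$. We divide only the covectors of the embedding, where $f$ is already defined. This removes steps 1–3 and the genericity assumptions.

Section 2 is the entire proof. Its only nonelementary input is Theorem AK, which Currier also uses and which is the case $\beta=0$ of his theorem (§3(a)). Section 4, which is not needed for Theorem 1, gives short proofs of the other three theorems of [4].

## 2. Proof of Theorem 1

**The map $j$ is exact.** By (1) and (2),
$$
j^*\lambda=\frac{i^*\lambda}{f}+q^*\beta=\frac{df}{f}=d\ln f .
$$

**It is injective.** If $j(x)=j(y)$, then $q(x)=q(y)$ and $p(y)=t\,p(x)$ with $t=f(y)/f(x)$. If $t\neq1$, then $(x,y,t)$ is a Liouville chord of slope $1$, which is excluded. So $t=1$, hence $i(x)=i(y)$ and $x=y$.

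**It is an immersion.** Suppose $dj(v)=0$. Then $dq(v)=0$, so $df(v)=0$ by (1) and (2). In a cotangent chart we therefore have
$$
0=d\big(p/f+\beta\circ q\big)(v)=dp(v)/f .
$$
Thus $di(v)=0$, and $v=0$.

Since $L$ is compact, $j$ is an exact embedding. Its projection is $q$, which is a simple homotopy equivalence by Theorem AK. ∎

## 3. Two remarks

**(a) Theorem C for $\beta=0$ is equivalent to Theorem AK.** Hence any proof of Theorem C must quote or reprove Theorem AK.

To see this, let $i=(q,p)$ be an exact embedding with primitive $f$. We show that for a large constant $c$, the positive primitive $f+c$ satisfies Currier's hypothesis. As $c\to\infty$, the maps
$$
\big(q,\ (1+f/c)^{-s}\,p\big),\qquad 0\le s\le1,
$$
converge to $i$ in $C^1$, uniformly in $s$. Embeddings of a closed manifold form a $C^1$-open set, so for large $c$ all these maps are injective.

If a chord $(x,y,t)$ had slope $\sigma\ge1$ with respect to $f+c$, then $x\ne y$, and the map with $s=1/\sigma$ would identify $x$ and $y$. So all slopes are less than $1$.

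**(b) Currier's hypothesis does not make $(q,p+f\beta)$ injective.** Take an exact embedding $(q,p)$ with primitive $f$ and two points $x,y$ over the same $m\in M$ with $f(x)\neq f(y)$. An exact embedded circle in $T^*S^1$ with an S-shaped fold is an example. By (a), we may assume that $f>0$ and that all slopes are less than $1$.

For $b\in C^\infty(M)$, pulled back to $L$ by $q$, the embedding $(q,e^bp)$ is $db$-exact with primitive $e^bf$. It has the same chords and slopes, so it satisfies the hypothesis of Theorem C. Its untwisting is $\big(q,e^b(p+f\,db)\big)$. This identifies $x$ and $y$ if we choose $b$ with
$$
db_m=-\frac{p(y)-p(x)}{f(y)-f(x)} .
$$

## 4. The other theorems of Currier's paper

We use the fact that a homotopy equivalence between closed connected $n$-manifolds has nonzero degree mod 2, and is therefore surjective.

### 4.1. An explicit example

The following variant of [4, §3, Example 2] proves [4, Theorem 1.1] without Lagrangian cobordisms or stabilized Legendrians. Since it has no Liouville chords, it also shows that Theorems C and 1 fail if $f$ is allowed to change sign.

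**Proposition 2.** *Let $n\ge2$, $M=T^n\#T^n$ and $L=S^1\times S^{n-1}$. There are a closed form $\beta$ and a $\beta$-exact embedding $L\to T^*M$ with no Liouville chords whose projection is not surjective. It has no generating function quadratic at infinity. For even $n$, moreover, $\chi(L)\neq\chi(M)$.*

*Proof.* Let $U\cong S^1_\phi\times\mathbb R^{n-1}_u$ be a thin tubular neighbourhood of a coordinate circle in the first torus, away from the ball used for the connected sum. Modify $d\phi$ by an exact form supported near that ball so that it vanishes on the ball. Extending by zero gives a closed form $\beta$ on $M$ equal to $d\phi$ on $U$.

On $U$, consider the 1-forms
$$
A=du_1-u_1\,d\phi,\qquad B=-3\,u\cdot du-(1-|u|^2)\,d\phi .
$$
They are linearly independent at every point. Indeed, $A\neq0$. If $B=cA$, the $du$-components give $u=(u_1,0,\dots,0)$ and $c=-3u_1$. The $d\phi$-component then gives $u_1^2-1=3u_1^2$, which is impossible.

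Write $L=\{(\phi,u,w):|u|^2+w^2=1\}$ and define $i=(q,p)$ and $f$ by
$$
q=(\phi,u),\qquad p=A+wB,\qquad f=u_1+w^3 .
$$
On $L$ we have $u\cdot du=-w\,dw$ and $1-|u|^2=w^2$, so $i^*\lambda=df-f\,d\phi$.

By independence, $A+w'B=t(A+wB)$ forces $t=1$ and $w'=w$. Thus $i$ is injective and has no Liouville chords. If $dq(v)=0$, then $dp(v)=dw(v)B$, so $i$ is also an immersion. Its projection lies in $U$ and is not surjective.

Suppose $F:M\times\mathbb R^k\to\mathbb R$ is quadratic at infinity. The gradient of each $F(m,\cdot)$ agrees with an invertible linear map outside a compact set, so it has a zero by degree theory. A Lagrangian generated by $F$ therefore meets every cotangent fibre, and ours does not.

Finally, for even $n$ we have $\chi(L)=0$ and $\chi(M)=-2$. ∎

### 4.2. The Lee class

The next statement is [4, Theorem 1.2]. We follow Currier's covering argument, with one doubling in place of his reduction to integral classes and his finite covers. The last step reproves the Gromov–Lalonde–Sikorav theorem that the cotangent bundle of an open manifold contains no closed exact Lagrangian [5].

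**Proposition 3.** *Let $i=(q,p)$ be a $\beta$-exact embedding with primitive $f$ of any sign. If $\beta$ is not exact, then neither is $q^*\beta$.*

*Proof.* Let $\widetilde M$ be the connected cover of $M$ corresponding to the kernel of the period homomorphism $\pi_1(M)\to\mathbb R$ of $\beta$. Its deck group is a nonzero subgroup of $\mathbb R$, so $\widetilde M$ is noncompact. The form $\beta$ lifts to an exact form $db$.

Suppose $q^*\beta$ is exact. Then $i$ lifts to an embedding $(\tilde q,\tilde p):L\to T^*\widetilde M$. Fibrewise multiplication by $e^{-b}$ is a diffeomorphism of $T^*\widetilde M$, so $(\tilde q,e^{-b\circ\tilde q}\,\tilde p)$ is also an embedding. By (2), it is exact with primitive $e^{-b\circ\tilde q}f$.

Choose a compact connected codimension-zero submanifold $W\subset\widetilde M$ containing $\tilde q(L)$ in its interior. Its boundary is nonempty, so its double $N$ is a closed connected manifold. We obtain an exact embedding $L\to T^*N$ whose projection misses the second copy of $W$. This contradicts Theorem AK. ∎

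### 4.3. The extension theorem

Theorem 1 does not need Currier's extension theorem [4, Theorem 5.1]. However, the same rescaling proves it for arbitrary compact sets, without genericity assumptions.

**Proposition 4.** *Let $K\subset T^*M$ be compact, and let $h$ be a positive smooth function near $K$ with $Z\ln h<1$. Assume that $h(t\xi)<t\,h(\xi)$ whenever $t>1$ and $\xi,t\xi\in K$. Then there is a positive smooth function $g$ on $T^*M$ with $Z\ln g<1$, equal to $h$ near $K$ and to $1$ outside a compact set.*

*Proof.* For a positive function $a$, the Jacobian determinant of $\xi\mapsto\xi/a(\xi)$ in a cotangent chart is
$$
a^{-n}(1-Z\ln a).\tag{3}
$$
Hence $\Phi(s,\xi)=\big(s,h(\xi)^{-s}\xi\big)$ is a local diffeomorphism at each point of $[0,1]\times K$.

It is also injective on that set. If $\Phi(s,\xi)=\Phi(s,\eta)$, then $\eta=t\xi$ with $t=(h(\eta)/h(\xi))^s$. If $t\neq1$, we may exchange $\xi$ and $\eta$ to arrange $t>1$. Then $h(\eta)/h(\xi)=t^{1/s}\ge t$, contrary to the hypothesis.

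By compactness, $\Phi$ is an open embedding on a neighbourhood of $[0,1]\times K'$, for some compact neighbourhood $K'$ of $K$. So there is a compactly supported smooth function $\mu$ on $\mathbb R\times T^*M$ with $\mu(\Phi(s,\xi))=\ln h(\xi)$ on $[0,1]\times K'$. The flow of the time-dependent field $-\mu(s,\cdot)Z$ has the form
$$
\psi_s(\xi)=\frac{\xi}{g_s(\xi)},\qquad g_s(\xi)=\exp\int_0^s\mu\big(r,\psi_r(\xi)\big)\,dr .
$$

Put $g=g_1$. It equals $1$ outside a compact set. For $\xi\in K'$, the curve $s\mapsto h(\xi)^{-s}\xi$, $0\le s\le 1$, is a flow line, so $g(\xi)=h(\xi)$. Finally, a flow has positive Jacobian determinant, so (3) gives $Z\ln g<1$. ∎
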